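\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,algo2e,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Online Hypergraph Matching\\ at Every Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperedges with at most $k$ vertices arrive in adversarial order, and every vertex may be used $B$ times. Tr\"obst and Udwani showed that the best competitive ratio is $\Theta(1/k)$ for $B=1$ and $(1\pm o(1))/\ln k$ in the fractional limit. We determine the curve between these two ends. The best ratio of a randomized algorithm is
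\[
\frac{1\pm o(1)}{B\,(k^{1/B}-1)}
\]
whenever $k$ and $B$ both grow, at arbitrary relative rates. It is within an absolute constant factor of $1/(B(k^{1/B}-1))$ for all $k\ge3$ and $B\ge1$. A deterministic algorithm attains these bounds, also with edge weights under free disposal. We further show that disposal does not improve the leading constant once $B\gg\ln\ln k$. In particular, $(1\pm o(1))/\ln k$ remains the optimal fractional ratio when accepted edges may be dropped.
\end{abstract}

\section{Introduction}

In online bipartite matching, randomness and capacity are interchangeable. A deterministic algorithm is at best $\frac12$-competitive when each resource can be used once, and its ratio rises to $1-\frac1e$ as the capacities grow \cite{KP}. A randomized algorithm reaches $1-\frac1e$ already at unit capacity \cite{KVV}. Here the competitive ratio (CR) is the worst-case ratio of the algorithm's expected value to the offline optimum.

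Many requests need several resources at once, such as the legs of an itinerary or the links of a route. This leads to online hypergraph matching, where each arriving edge is a set of at most $k$ resources. Tr\"obst and Udwani \cite{TU} settled the two extreme regimes. At unit capacity the best randomized CR lies between $\frac1k$ and $\frac{2+o(1)}k$. For fractional algorithms, which model unlimited supply, it is $\frac{1\pm o(1)}{\ln k}$.

A flight or a link has some capacity $B$ between these extremes. Exponential pricing, which goes back to Awerbuch, Azar and Plotkin \cite{AAP}, gives a deterministic CR of the order of $1/G$, where
\[
G(k,B)=B\,(k^{1/B}-1).
\]
This function decreases from $k-1$ at $B=1$ to $\ln k$ as $B\to\infty$. It is not clear that it is the right answer. Offline, a factor $O(k^{1/B})$ suffices \cite{BKNS}, and the bipartite case suggests that randomization might save the additional factor $B$.

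\medskip
\noindent\emph{What is the best CR at capacity $B$, and how much capacity can be replaced by randomization?}
\medskip

We show that $1/G$ is the answer, including its leading constant.

\begin{theorem*}[Informal]
For all $k$ and $B$, the best CR of a randomized online algorithm is $\Theta(1/G)$. If $k$ and $B$ both tend to infinity, it is $(1\pm o(1))/G$, and a deterministic algorithm attains it.
\end{theorem*}

For example, at capacity $B=c\ln k$ the optimal CR is $\frac{1\pm o(1)}{c(e^{1/c}-1)\ln k}$. So capacity $\omega(\ln k)$ is necessary and sufficient for matching the fractional ratio asymptotically, with or without random bits.

The fractional impossibility result of \cite{TU} assumes that decisions are irrevocable, whereas their weighted algorithm may drop edges. Borst, Kashaev and Koh \cite{BKK} ask what happens when edges may be dropped. We answer this asymptotically for fractional algorithms and for all but very small capacities.

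\begin{theorem*}[Informal]
If $k\to\infty$ and $B/\ln\ln k\to\infty$, the best CR with free disposal is also $(1\pm o(1))/G$, with or without edge weights. For fractional algorithms with free disposal it is $1/(\ln k\pm O(\ln\ln k))$.
\end{theorem*}

The impossibility results are the main contribution. They do not determine the leading constant for bounded $B$. In particular, we do not narrow the factor of two left in \cite{TU} at $B=1$.

\section{Model}\label{sec:model}

Every vertex $v$ has an integer capacity $B_v\ge1$, which equals $B$ unless we say otherwise. Edges of size at most $k$ arrive one at a time, and $k\ge3$ and $B$ are known. The algorithm accepts or rejects each edge on arrival, and at most $B_v$ accepted edges may contain $v$. The goal is to accept as many edges as possible. The adversary is oblivious.

A \emph{fractional} algorithm takes an amount in $[0,1]$ of each edge. Under \emph{free disposal}, the amount of an earlier edge may later be reduced, and only the final amounts count. In Section~\ref{sec:weights}, edges have weights $w_e>0$; elsewhere $w_e=1$.

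We compare our algorithms with the linear program
\[
\max\Big\{\sum_e w_ex_e\ :\ \sum_{e\ni v}x_e\le B_v\ \ \forall v,\quad 0\le x_e\le1\ \ \forall e\Big\}.
\]
By weak duality, its value is at most $\frac1\alpha\big(\sum_eu_e+\sum_vB_vr_v\big)$ whenever $u,r\ge0$ satisfy $u_e+\sum_{v\in e}r_v\ge\alpha w_e$ for all $e$. Our impossibility results hold against the integral optimum. They use parallel edges, which can be made distinct by one private vertex each, at the cost of replacing $k$ by $k+1$.

In the \emph{vertex arrival} model, edges arrive in groups, and at most one edge of each group may be chosen. Edge arrivals are the special case of singleton groups. Conversely, as in \cite{TU}, we can present the edges of a group one by one after adding to all of them a new vertex of capacity one.

Throughout, we write
\[
L=\ln k,\qquad b=\min\{B,L\},\qquad \eta=\frac{\ln(2b)}{b}.
\]
Thus $\eta\le1$ always, and $\eta\to0$ when $k,B\to\infty$. All implied constants are absolute, and ``large $k$'' means that $k$ exceeds an absolute constant. We abbreviate $G=G(k,B)$ and $G(K)=G(K,B)$ for real $K>1$.

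The function $h(y)=B(e^{y/B}-1)$ satisfies $h'/h=1/B+1/h\le1/B+1/y$. Hence, for $1<K\le K'$,
\begin{equation}\label{eq:growth}
\ln K\le G(K),\qquad G(K')\le G(K)\,\Big(\frac{K'}{K}\Big)^{\frac1B+\frac1{\ln K}}.
\end{equation}

\subsection{Related Work}

Awerbuch, Azar and Plotkin \cite{AAP} obtained logarithmic ratios for online routing with logarithmic capacities. Buchbinder and Naor \cite{BN,BNbook} developed their method into a primal-dual framework for online packing, proved logarithmic impossibility results, and gave guarantees of the order $1/G$ for routing with smaller capacities. Our algorithms follow this method, with the constants tracked. The weighted version uses the level-by-level prices of \cite{FKMMP,TU}, and for $B=1$ it gives the known ratio of \cite{McG,Var}. For randomized algorithms in the unweighted problem, we know of no earlier bound of the order $1/G$ between the two regimes of \cite{TU}.

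The classical hard instances for packing are nested, and disposal can defeat such instances. On a line, for example, it gives a constant ratio \cite{AA}. For $k=2$ and $B=1$, no algorithm beats $\frac12$ without disposal \cite{GKMSW} or with it \cite{AJX}. With independent random values in place of an adversary, Fotakis, Platanos and Tolias \cite{FPT} prove that a factor $\Omega(k/\log k)$ must be lost at $B=1$.

We take from \cite{TU} the idea of hiding a red edge of the optimum among indistinguishable blue edges. Our construction for small $B$ also uses three classical objects: cover-free families \cite{KS}, Tur\'an systems obtained by blowing up a random system (see \cite{Sid}), and orthogonal arrays built from polynomials \cite{Bush}. We prove the versions that we need.

\section{Integral Matchings}

We begin with the algorithm. For a parameter $\lambda\ge1$, define
\[
\psi_v(\ell)=\Big(1+\frac{\lambda}{B_v}\Big)^{\ell-B_v},\qquad \theta=\max_e\sum_{i\in e}\psi_i(0).
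\]

\begin{algorithm2e}[H]
\For{each edge $e$ which arrives}{
Let $\ell_v$ be the number of accepted edges containing $v$, and let $P_e=\sum_{v\in e}\psi_v(\ell_v)$.\\
Accept $e$ if and only if $P_e<1$.}
\caption{\textsc{Exponential Prices}\label{alg:unw}}
\end{algorithm2e}

\begin{theorem}\label{thm:alg}
If $\theta<1$, Algorithm~\ref{alg:unw} is $\frac{1-\theta}{\lambda}$-competitive. For $\lambda=G((1+b)k)$, its CR is at least $e^{-O(\eta)}/G$ under both edge and vertex arrivals.
\end{theorem}

\begin{proof}
A full vertex has price $1$, so no capacity is exceeded. Maintain $r_v=\psi_v(\ell_v)-\psi_v(0)$, and set $u_e=\max\{0,1-P_e\}$ when $e$ arrives. Accepting $e$ increases $\sum_eu_e+\sum_vB_vr_v$ by $(1-P_e)+\lambda P_e\le\lambda$. Rejecting $e$ does not change this sum. Prices never fall, so in the end $u_e+\sum_{v\in e}r_v\ge1-\theta$ for every $e$. Weak duality gives the first claim.

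The stated choice of $\lambda$ gives $\theta\le\frac1{1+b}$, and $\lambda\le G\,(1+b)^{2/b}$ by \eqref{eq:growth}. Under vertex arrivals, the extra vertex adds $\frac1{1+\lambda}$ to $\theta$, and $\lambda\ge b+\ln2$. In both models $\theta\le\min\{0.88,\frac2{1+b}\}$, so $1-\theta\ge e^{-O(1/b)}$.
\end{proof}

All our hard instances come from the following object. A \emph{template} has $T$ steps with $m$ \emph{candidates} each, so the candidates form the set $[T]\times[m]$. It consists of finitely many vertices $v$, each with a set $C_v$ of candidates. Its \emph{degree} is the largest number of sets $C_v$ that contain one candidate.

A \emph{pattern} $\sigma\in[m]^T$ colors the candidates $(t,\sigma_t)$ red and all others blue. It defines an instance. In step $t$, for each $c\in[m]$, there arrive $B$ copies of the edge
\[
e_{t,c}=\{v:\ (t,c)\in C_v\text{ and }C_v\text{ contains no red candidate of a step before }t\}.
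\]
If the degree is at most $k$, we pad this edge to size $k$ with vertices private to $(t,c)$. The construction has three properties.
\begin{enumerate}
\item The edges of step $t$ depend only on $\sigma_1,\dots,\sigma_{t-1}$.
\item The red edges of different steps are disjoint, so $\OPT\ge BT$.
\item Call $v$ a \emph{survivor} if $C_v$ contains no red candidate. A survivor lies in $e_{t,c}$ for every $(t,c)\in C_v$.
\end{enumerate}
The template \emph{blocks $\sigma$ at level $N$} if, for every multiset of $N$ blue candidates, there is a survivor $v$ such that more than $B$ members of the multiset lie in $C_v$. Members are always counted with multiplicity. In this case every feasible integral solution has fewer than $N$ blue edges.

\begin{lemma}\label{lem:yao}
Consider a template of degree at most $k$ with $m\ge2$.
\begin{enumerate}
\item[(a)] If it blocks every pattern at level $N$, then every randomized integral algorithm without disposal has CR at most $\frac m{m-1}\cdot\frac N{BT}$.
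\item[(b)] Let $m=T^2$, and let $N\ge B$ be real. Suppose that, for all but a $T^{-4}$ fraction of the patterns, every feasible solution has a total amount of at most $N$ on blue edges. Then every randomized algorithm with free disposal has CR at most $(1+\frac4T)\frac N{BT}$.
\end{enumerate}
Part (b) holds with solutions and algorithms both integral or both fractional.
\end{lemma}

\begin{proof}
By Yao's principle, it suffices to bound the expected value of a deterministic algorithm on a uniformly random pattern. Let $H_t$ be the amount of step-$t$ edges that it holds at the end of step $t$. Its decisions up to then are independent of $\sigma_t$, so the red part of $H_t$ has expectation $\E[H_t]/m$.

In (a), we have $\ALG=\sum_tH_t$. The expected number of accepted blue edges is therefore $(1-\frac1m)\E[\ALG]$, and this is at most $N$.

In (b), we have $H_t\le N+B$ unless the pattern is exceptional, and $H_t\le mB$ always. Amounts cannot grow later, so the final red amount has expectation at most
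\[
\frac Tm\big(N+B+T^{-4}mB\big)=\frac{N+B}T+\frac B{T^3}.
\]
The final blue amount has expectation at most $N+T^{-4}\cdot TmB=N+B/T$. The sum is at most $(1+4/T)N$.
\end{proof}

We build templates by sampling, using two elementary estimates.

\begin{lemma}\label{lem:sample}
Let $R$ be a random subset of a finite set $X$ that contains each element with probability at most $p\le1$. Let $\gamma\in(0,1]$ and $Q\ge1$, and draw $\lceil Q/(p\gamma)\rceil$ independent copies of $R$.
\begin{enumerate}
\item[(a)] If $R$ meets a requirement with probability at least $p\gamma$, then no copy meets it with probability at most $e^{-Q}$.
\item[(b)] A fixed element lies in more than $4Q/\gamma$ copies with probability at most $e^{-Q/3}$.
\end{enumerate}
Hence, given at most $Z\ge|X|$ such requirements, there is a family of possible values of $R$ that meets them all and covers each element at most $12\ln(4Z)/\gamma$ times.
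\end{lemma}

\begin{proof}
Part (a) is immediate. If $n$ is the number of copies, then $Q\le np\le2Q/\gamma$, and (b) follows from the Chernoff bound $\Pr[\mathrm{Bin}(n,p)>2np]\le e^{-np/3}$. For the last claim, take $Q=3\ln(4Z)$ and a union bound.
\end{proof}

The second estimate shows that an algorithm gains little by taking several copies of an edge.

\begin{lemma}\label{lem:tail}
Fix a multiset of size $N\ge B(B+1)$, and select each of its distinct elements independently with probability $p$. The total multiplicity $S$ of the selected elements satisfies
\[
\Pr[S>B]\ \ge\ p\cdot\frac{(Np)^B(1-p)^N}{2\,(B+1)!}.
\]
\end{lemma}

\begin{proof}
Give each of the $N$ members its own coin of bias $p$, and let $Y\sim\mathrm{Bin}(N,p)$ count the heads. We can generate $S$ by letting each distinct element follow the coin of a uniformly random one of its copies. The expectation of $S$ given the coins is then $Y$. By Jensen's inequality,
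\[
N\Pr[S>B]\ge\E[(S-B)^+]\ge\E[(Y-B)^+]\ge\binom N{B+1}p^{B+1}(1-p)^N.
\]
Finally, $\binom N{B+1}\ge\frac{N^{B+1}}{(B+1)!}\big(1-\frac{B(B+1)}{2N}\big)\ge\frac{N^{B+1}}{2(B+1)!}$.
\end{proof}

We will also use the following bounds. The second holds because $\ln(1-p)\ge-p/(1-p)$.
\begin{equation}\label{eq:elem}
B!\le e\sqrt B\,(B/e)^B,\qquad\quad (1-p)^n\ge e^{-B-1}\quad\text{if }np\le B\text{ and }p\le\tfrac1{B+1}.
\end{equation}

As a warm-up, we analyze a fully random template. It shows where $G$ comes from. Put each candidate into $C_v$ with probability $p$, where $pN=uB$ and $pT=(1-u)B$. A vertex survives with probability about $e^{-(1-u)B}$. A given set of $N$ edges fills it with probability about $e^{-uB}(uB)^B/B!$. The product is about $u^B$, so the degree must be about $u^{-B}$. The resulting gap is $BT/N=B(1/u-1)=G(u^{-B})$.

\begin{lemma}\label{lem:random}
Let $k$ be large and $B\le L^4$. Set
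\[
K=k/L^{17},\qquad N=\lceil L^9\rceil,\qquad T=\lfloor N(K^{1/B}-1)\rfloor,\qquad m=T^2.
\]
Then $L\le T\le k$ and $BT/N\ge G(K)/(1+1/L)$. There is a template of degree at most $k$, with at most $k^4$ vertices, that blocks all but a $T^{-4}$ fraction of the patterns at level $N$.
\end{lemma}

\begin{proof}
We have $N(K^{1/B}-1)\ge N\ln(K)/B\ge L^5$ and $T\le NK\le k$, which gives the first claims.

Let $p=K^{-1/B}B/N$. Since $N\ge B(B+1)$, we have $p\le\frac1{B+1}$, and by the choice of $T$ we have $(T+N)p\le B$. Let $R$ contain each candidate independently with probability $p$.

Fix a pattern and a multiset of $N$ blue candidates. By Lemma~\ref{lem:tail} and \eqref{eq:elem}, the probability that $R$ avoids all red candidates and contains more than $B$ members of the multiset is at least
\[
p\cdot\frac{(Np)^B(1-p)^{T+N}}{2(B+1)!}\ \ge\ p\cdot\frac{B^Be^{-B-1}}{2K(B+1)!}\ \ge\ \frac p{30B^{3/2}K}\ \ge\ p\gamma,
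\qquad\text{where }\gamma=\frac1{30L^6K}.
\]
Draw the sets $C_v$ as in Lemma~\ref{lem:sample} with $Q=L^{11}/120$, so that $4Q/\gamma=k$. There are $T^3\le k^3$ candidates. Hence the degree exceeds $k$ with probability at most $k^3e^{-Q/3}<\frac12$.

There are at most $k^{3N}\le\exp(4L^{10})$ multisets. So a fixed pattern fails to be blocked with probability at most $\exp(4L^{10}-Q)\le k^{-5}$. By Markov's inequality, the fraction of unblocked patterns exceeds $k^{-4}$ with probability at most $1/k$.

Fix an outcome in which neither failure occurs, and delete the vertices with $C_v=\emptyset$. At most $k\cdot T^3\le k^4$ vertices remain.
\end{proof}

\begin{theorem}\label{thm:random}
For large $k$ and $B\le L^4$, every randomized integral algorithm has CR at most $L^{O(1/b)}/G$, even with free disposal.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:yao}(b) and~\ref{lem:random} bound the CR by $(1+O(1/L))/G(K)$. Since $\ln K\ge L/2$, inequality \eqref{eq:growth} gives $G\le G(K)\,L^{51/b}$.
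\end{proof}

The factor $L^{O(1/b)}$ is $1+o(1)$ when $B\gg\ln\ln k$, but it is unbounded for constant $B$. It comes from the union bound over the choices of the algorithm. To remove it, we use randomness only in two components whose sizes depend on $B$ alone, and extend them to many steps with polynomials.

For the rest of this section, $\poly(B)$ denotes a quantity that is at most $(2B)^{O(1)}$, and
\[
N=B(B+1),\qquad m=B+1,\qquad D=N(B+1).
\]
The first component hides the red candidates within a block of $D$ steps.

\begin{lemma}\label{lem:gadget}
For every $D'\le D$ there is a template with $D'$ steps that blocks every pattern at level $B+1$. Its degree is at most $g=\poly(B)(eN)^B$, where $g\ge1$ depends only on $B$.
\end{lemma}

\begin{proof}
Let $R$ contain each candidate independently with probability $p=B/D=(B+1)^{-2}$. Fix a pattern and a multiset of $B+1$ blue candidates. By \eqref{eq:elem}, $R$ contains all of them and no red candidate with probability at least $p^{B+1}e^{-B-1}$. We have $p^{-B}=N^B(1+1/B)^B\le eN^B$, so we may take $\gamma=e^{-2}(eN)^{-B}$. Apply Lemma~\ref{lem:sample} with $Z=m^D(mD)^{B+1}$, for which $\ln Z\le\poly(B)$.
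\end{proof}

The second component catches $B+1$ out of any $N$ steps in a single block. Catching every set of $B+1$ steps would be simpler, but would cost a factor $e$ in the final ratio.

\begin{lemma}\label{lem:turan}
For every integer $M\ge2N^2B$ there is a family $\mathcal U$ of subsets of $[M]$, each of size at most $D$, with the following properties. Every multiset of $N$ elements of $[M]$ has more than $B$ members in some $U\in\mathcal U$. Every element lies in at most
\[
d=\poly(B)\cdot\ln M\cdot B!\,\Big(\frac M{N^2B}\Big)^B
\]
sets of $\mathcal U$.
\end{lemma}

\begin{proof}
Select each element independently with probability $p=NB/M$, so that $Np\le\frac12$. Let $R$ be the selected set if its size is at most $D$, and let $R=\emptyset$ otherwise.

Fix a multiset. By Lemma~\ref{lem:tail} and $(1-p)^N\ge\frac12$, more than $B$ of its members are selected with probability at least $p(Np)^B/(4(B+1)!)$. Independently of this, the number of selected elements outside the multiset has mean at most $NB$. By Markov's inequality, that number is at most $NB=D-N$ with probability at least $\frac1{NB+1}$. Now apply Lemma~\ref{lem:sample} with
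\[
\gamma=\frac{(Np)^B}{4(B+1)!\,(NB+1)},\qquad Z=M^N.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:design}
For large $k$ and $B\le L^{1/3}$, every randomized integral algorithm without disposal has CR at most $e^{O(\eta)}/G$.
\end{theorem}

\begin{proof}
Let $M_0=\max\{\lceil B^2gN^B\rceil,\,2N^2B\}$, so that $\ln M_0=O(B\ln(2B))$. We will choose an integer $M\in[M_0,2M_0]$ and a power of two $s\ge M$. Identify $[M]$ with a subset of the field $\mathbb F_s$. There are $T=Ms$ steps, labeled by the pairs $(i,a)\in[M]\times\mathbb F_s$ in any order. We call $i$ the \emph{type} of step $(i,a)$.

Take $\mathcal U$ from Lemma~\ref{lem:turan}, and form two kinds of \emph{blocks}, each with at most $D$ steps.
\begin{enumerate}
\item For every $U\in\mathcal U$ and every polynomial $f$ over $\mathbb F_s$ of degree at most $B$, the set $\{(i,f(i)):i\in U\}$ is a block.
\item Every set of $B+1$ steps that contains two steps of the same type is a block.
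\end{enumerate}
On the candidates of each block, place a copy of the template of Lemma~\ref{lem:gadget} with its own vertices. Our template is the union of these copies.

\medskip\noindent\textbf{Claim 1:} The template blocks every pattern at level $N$.

\smallskip
Fix a pattern and a multiset of $N$ blue candidates. It suffices to find $B+1$ members whose steps lie in one block, because Lemma~\ref{lem:gadget} then supplies a survivor that contains all of them.

Suppose that the multiset meets two different steps of the same type. Choose $B+1$ members, including one from each of these two steps. Their steps lie in a block of the second kind.

Otherwise, the type of a member determines its step. Some $U\in\mathcal U$ contains the types of $B+1$ members. These members occupy at most $B+1$ steps $(i,a_i)$, whose types are distinct. Interpolation gives a polynomial $f$ of degree at most $B$ with $f(i)=a_i$ on these steps. So they lie in a block of the first kind.

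\medskip\noindent\textbf{Claim 2:} The degree is at most $(2B)^C(T/N)^B$ for an absolute constant $C$.

\smallskip
A step lies in at most $d\,s^B$ blocks of the first kind. Since $\ln M\le\poly(B)$, these contribute at most
\[
g\,d\,s^B\le\poly(B)\,(eN)^B\,B!\,\Big(\frac T{N^2B}\Big)^B
=\poly(B)\,\frac{B!\,e^B}{B^B}\Big(\frac TN\Big)^B\le\poly(B)\Big(\frac TN\Big)^B
\]
to the degree, by \eqref{eq:elem}.

To count the blocks of the second kind through a given step, list that step first and the other $B$ steps in some order. There are $\binom{B+1}2\le B^2$ choices for a pair of positions of equal type, and at most $s$ choices for the later step of that pair. So there are at most $B^2sT^{B-1}=B^2T^B/M$ such blocks. They contribute at most $gB^2T^B/M\le(T/N)^B$, by the choice of $M_0$. This proves the claim.

\medskip
It remains to choose $M$ and $s$. Let $T_0=N\,(k/(2B)^C)^{1/B}$. Since $B\le L^{1/3}$, we have $\ln T_0\ge L^{2/3}-O(1)$ and $\ln M_0=O(L^{1/3}\ln L)$. Hence $T_0\ge4M_0^2$ for large $k$. Choose the power of two $s$ with $M_0\le T_0/s<2M_0$, and put $M=\lfloor T_0/s\rfloor$. Then $s>2M_0>M$. Since $M_0\ge8B$, we also have $(1-\frac1{8B})T_0\le T\le T_0$.

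By Claim~2, the degree is at most $k$. By Claim~1 and Lemma~\ref{lem:yao}(a), the CR is at most
\[
\Big(1+\frac1B\Big)\frac N{BT}\ \le\ \frac{1+\frac1B}{1-\frac1{8B}}\cdot\frac{(2B)^{C/B}}{B\,k^{1/B}}\ \le\ \frac{e^{O(\eta)}}G,
\]
where we used $b=B$ and $G\le Bk^{1/B}$.
\end{proof}

\section{Fractional Matchings}

The random template also limits fractional algorithms, because a large fractional solution can be sampled into a large integral one.

\begin{theorem}\label{thm:frac}
For large $k$ and every $B$, every randomized fractional algorithm has CR at most $1/(\ln k-O(\ln\ln k))$, even with free disposal.
\end{theorem}

\begin{proof}
Take the template of Lemma~\ref{lem:random} for the capacity $B_1=\lfloor L^4\rfloor$, with its parameters $K$, $N$ and $T$. Let $B_0=B_1/(1+1/L)$. We run the instance of this template with the actual capacity $B$.

Fix a pattern that is blocked with respect to $B_1$, and a feasible fractional solution. Let $x_c$ be the total amount on the copies of a blue candidate $c$, and let $X=\sum_cx_c$. We claim that $X<BN/B_0$.

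Suppose not, and draw $N$ blue candidates independently with probabilities $x_c/X$. For every survivor $v$, feasibility gives $\sum_{c\in C_v}x_c\le B$. The number of draws in $C_v$ is therefore binomial with mean at most $NB/X\le B_0$. By the Chernoff bound, it exceeds $B_1$ with probability at most
\[
\exp\big(-B_0/(3L^2)\big)\le\exp(-L^2/6)<k^{-4}.
\]
There are at most $k^4$ survivors. So some multiset of $N$ blue candidates has at most $B_1$ members in $C_v$ for every survivor $v$. This contradicts the assumption that the pattern is blocked, and proves the claim.

Apply Lemma~\ref{lem:yao}(b) with $BN/B_0\ge B$ in place of $N$. By Lemma~\ref{lem:random} and \eqref{eq:growth}, the CR is at most
\[
\Big(1+\frac4T\Big)\frac N{B_0T}\le\frac{1+O(1/L)}{G(K,B_1)}\le\frac{1+O(1/L)}{\ln K}=\frac{1+O(1/L)}{L-17\ln L}.\qedhere
\]
\end{proof}

The fractional algorithm of \cite{TU} has CR at least $1/(\ln k+O(\ln\ln k))$, so Theorem~\ref{thm:frac} is tight up to the constant in the second-order term. The theorem also covers the integral problem at the largest capacities, which completes our main result.

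\begin{theorem}\label{thm:main}
For all $k\ge3$ and $B\ge1$, the best CR of a randomized integral algorithm without disposal lies between $e^{-O(\eta)}/G$ and $e^{O(\eta)}/G$. The lower of these bounds is attained by a deterministic algorithm.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:alg} gives the algorithm. For bounded $k$ the impossibility result is trivial, since $G\le k$ and $\eta$ is bounded away from zero. For large $k$ there are three cases.

If $B\le L^{1/3}$, use Theorem~\ref{thm:design}. If $L^{1/3}<B\le L^4$, use Theorem~\ref{thm:random}; here $b\ge L^{1/3}$, so $L^{O(1/b)}=e^{O(\eta)}$. If $B>L^4$, use Theorem~\ref{thm:frac}; here $G\le Le^{L/B}=L\,(1+O(1/L))$ and $\eta=\ln(2L)/L$.
\end{proof}

\section{Edge-Weights}\label{sec:weights}

With free disposal, Algorithm~\ref{alg:unw} extends to weighted edges with the same guarantee. Every vertex $v$ has $B_v$ \emph{slots}, initially filled with dummy edges of weight zero. Let $f_v(t)$ be the number of its slots whose edge has weight greater than $t$.

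\begin{algorithm2e}[H]
\For{each edge $e$ which arrives}{
Let $P_e=\sum_{v\in e}\int_0^{w_e}\psi_v(f_v(t))\,\mathrm dt$.\\
\If{$P_e<w_e$}{
Accept $e$.\\
\For{$v\in e$}{
Put $e$ into a lightest slot of $v$.\\
Drop the displaced edge from the solution if it is still there, but leave it in the slots of its other vertices.}}}
\caption{\textsc{Weighted Exponential Prices}\label{alg:w}}
\end{algorithm2e}

\begin{theorem}\label{thm:weights}
If $\theta<1$, Algorithm~\ref{alg:w} is $\frac{1-\theta}\lambda$-competitive for the weighted problem with free disposal. In particular, it attains CR $e^{-O(\eta)}/G$ for all $k\ge3$ and $B\ge1$.
\end{theorem}

\begin{proof}
Every edge of the solution occupies a slot at each of its vertices, so the solution is feasible. Maintain
\[
r_v=\int_0^\infty\big(\psi_v(f_v(t))-\psi_v(0)\big)\,\mathrm dt,
\]
and set $u_e=\max\{0,w_e-P_e\}$ when $e$ arrives.

Suppose that $e$ is accepted. For $v\in e$, let $a_v$ be the weight of a lightest slot of $v$ just before the update. For $t<a_v$ we have $\psi_v(f_v(t))=1$, so $P_e<w_e$ forces $a_v<w_e$. The update increases $f_v$ by one on $[a_v,w_e)$ and changes it nowhere else. Hence $\sum_eu_e+\sum_vB_vr_v$ increases by
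\[
(w_e-P_e)+\lambda\Big(P_e-\sum_{v\in e}a_v\Big)\ \le\ \lambda\Big(w_e-\sum_{v\in e}a_v\Big).
\]
The weight of the solution increases by at least $w_e-\sum_{v\in e}a_v$. So in the end $\sum_eu_e+\sum_vB_vr_v\le\lambda\cdot\ALG$.

The functions $f_v$ never decrease. For every edge $e$, the final values therefore satisfy $\sum_{v\in e}r_v\ge P_e-\theta w_e$. Thus $u_e+\sum_{v\in e}r_v\ge(1-\theta)w_e$, and weak duality gives the first claim. For the second, choose $\lambda$ as in Theorem~\ref{thm:alg}.
\end{proof}

Theorems~\ref{thm:random} and~\ref{thm:frac} allow disposal and use unit weights. Together with Theorem~\ref{thm:weights}, they show that the best randomized CR with free disposal is $(1\pm o(1))/G$ when $k\to\infty$ and $B/\ln\ln k\to\infty$, in both the weighted and the unweighted problem.

\section{Conclusion}

The single expression $B(k^{1/B}-1)$ describes online hypergraph matching from unit capacity to the fractional limit. When $k$ and $B$ grow, randomization does not improve even its leading constant, in contrast with bipartite matching.

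Our results leave the leading constant open for bounded $B$. It would be interesting to know whether randomization changes that constant at $B=2$. They also leave a factor $(\ln k)^{O(1/B)}$ for algorithms with disposal at very small capacities. The template of Theorem~\ref{thm:design} does not remove this factor, since with so few candidates per step an algorithm can hold a sizable share of them until the red one is revealed.

\end{document}
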